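# Reversal of the fermion-induced shift and re-entrant loss of the Mott insulator in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band insulator of attractive fermions is known to move the superfluid to Mott-insulator transition of lattice bosons to shallower lattices. This shift has so far been obtained numerically, for ⁸⁷Rb–⁴⁰K. We derive the critical lattice depth in closed form for arbitrary masses, any ratio of the two lattice depths, any fixed filling and both signs of the interspecies interaction. The result includes all Bloch bands and the bond-charge tunneling, needs no mean-field approximation, and is asymptotically exact for weak interactions. It shows that the known shift is only the initial part of a non-monotonic curve. With growing attraction the shift passes through an extremum and changes sign. Moreover, the Mott insulator is lost again in very deep lattices. It occupies a finite window of depths, which closes at a critical scattering length that we determine.

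Experiments with ⁸⁷Rb–⁴⁰K mixtures in optical lattices show that fermions reduce the coherence of the bosons [1–3]. The standard Bose-Fermi Hubbard model [4] cannot account for this when the fermions fill a band, because they then only add a constant to the chemical potential. Several extensions have therefore been studied, among them self-trapping [5] and virtual transitions to higher bands [6]. The resulting change of the boson repulsion has been measured [7].

The two most complete treatments combine higher bands with density-induced tunneling. Mering and Fleischhauer [8] eliminate the higher bands in second order and evaluate the band sums numerically. Jürgensen, Sengstock and Lühmann [9] diagonalize the on-site problem for a finite-range potential and solve the resulting occupation-dependent model in the Gutzwiller approximation. They find a shift of 3–4 recoil energies at $a_{BF}=-300\,a_0$ (see also the review [10]). In both works the transition moves steadily to shallower lattices as the attraction grows, although Ref. [9] notes that the on-site energy counteracts this trend.

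Here we solve the problem analytically in a limit where the errors can be controlled. The elimination of bands follows Refs. [8,11], and the idea that fermions mediate an attraction is familiar from metallic mixtures [6,12]. What is new, to our knowledge, is the closed form of the critical depth, the reversal of the shift for attractive fermions, and the upper critical depth.

Section I presents the phase diagram. We calculate the bond-charge tunneling in section II and sum the higher bands in section III. Section IV locates the transition and estimates the errors. Section V gives two non-perturbative bounds, for large occupations and for strong coupling.

## I. Phase diagram

Species $\sigma=B,F$ moves in the potential $s_\sigma E_\sigma\sum_i\sin^2kx_i$, with $E_\sigma=\hbar^2k^2/2m_\sigma$ and spacing $d=\pi/k$. We write $s=s_B$ and keep $s_F/s$ fixed. The bosonic wells have frequency $\omega=2\sqrt s\,E_B/\hbar$ and oscillator length $\ell=1/(ks^{1/4})$. The fermionic wells are characterized by

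$$t=\frac{\ell^2}{\ell^2+\ell_F^2}=\frac{\sqrt{s_F}}{\sqrt s+\sqrt{s_F}},\qquad \frac{\omega_F}{\omega}=\frac{m_B}{m_F}\,\frac{t}{1-t}.$$

Equal Wannier functions, as in Ref. [9], correspond to $t=1/2$.

The interactions are zero-range pseudopotentials with $g_{BB}=4\pi\hbar^2a_{BB}/m_B$ and $g_{BF}=2\pi\hbar^2a_{BF}/m_r$, where $m_r$ is the reduced mass. We follow the atomic branch of the spectrum, away from three-body resonances. As in Refs. [8,9], the fermions fill their lowest band. Their unperturbed density is $\rho_F$.

Let $w$ be the bosonic Wannier function, $J$ its tunneling amplitude, $U=g_{BB}\int w^4$ and $W=g_{BF}\int w^2\rho_F$. The dimensionless couplings are

$$u=\frac{U}{\hbar\omega}\simeq\sqrt{\frac2\pi}\,\frac{a_{BB}}{\ell},\qquad \nu=\frac{W}{\hbar\omega}\simeq\frac{2}{\sqrt\pi}\frac{m_B}{m_r}\,t^{3/2}\,\frac{a_{BF}}{\ell}.\tag{1}$$

We consider $a_{BB}\to0^+$ with $\nu^2=O(u)$ at fixed filling $n$. The critical depth $s_0$ of the pure bosons is then large. This limit includes $|a_{BF}|\gg a_{BB}$ and shifts of many recoil energies.

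In this limit the mixture reduces to a Bose-Hubbard model with tunneling $J+2X$ and interaction $U+\delta U$. Here $X$ and $\delta U$ are the fermion-induced corrections in Eqs. (8) and (14). The critical depth $s_c$ obeys

$$\frac{U(s_c)}{J(s_c)}\,R(s_c)=\frac{U(s_0)}{J(s_0)},\qquad R=\frac{1+\delta U/U}{1+2X/J}.\tag{2}$$

The error of Eq. (2) is exponentially small in $\sqrt s$ compared with the terms retained. Evaluating all integrals for deep lattices gives our central result,

$$\boxed{\;e^{2(\sqrt{s_c}-\sqrt{s_0})}\;\frac{1-\alpha\nu-\beta\nu^2/u}{1+\Lambda\nu}=1\;}\tag{3}$$

where $u$, $\nu$ and $\Lambda$ are taken at $s_c$, and

$$\Lambda=\ln\!\big(4e^{\gamma}t\sqrt s\big),\qquad \alpha=4S(t/2),\qquad \beta=2\,\frac{\omega}{\omega_F}\,S\big((1-t)^2\big),$$

$$S(y)=\frac1{\sqrt{1-y}}-1+\ln\frac{2}{1+\sqrt{1-y}}.\tag{4}$$

Here $\gamma$ is Euler's constant. The relative errors of these closed forms vanish as $s\to\infty$. For $t=1/2$ we have $\Lambda=\ln(3.56\sqrt s)$, $\alpha=0.896$ and $\beta=0.448\,m_F/m_B$. The filling enters only through $s_0$.

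Equation (3) has three consequences.

*(i) The shift reverses.* With $\Gamma=\alpha+\Lambda$, small shifts are given by

$$s_c-s_0=\sqrt{s_0}\,\big(\Gamma\nu+\beta\nu^2/u\big).\tag{5}$$

The linear term is the effect found in Refs. [8,9]. The largest shift to shallower lattices is reached at $a_{BF}=a_t$, where

$$a_t=-\frac{\Gamma\,m_r}{2\sqrt2\,\beta\,t^{3/2}m_B}\,a_{BB},\qquad (s_c-s_0)_{\min}=-\frac{\Gamma^2u\sqrt{s_0}}{4\beta}.\tag{6}$$

For $a_{BF}<2a_t$, attractive fermions move the transition to *deeper* lattices. Repulsive fermions do so from the outset.

*(ii) There is an upper critical depth.* For $|a_{BF}|\gg a_{BB}$ the quadratic term dominates. It can be written as $\beta\nu^2/u=(s/s_*)^{1/4}$ with

$$s_*^{1/4}=\sqrt{\frac\pi8}\,\Big(\frac{m_r}{m_B}\Big)^2\frac{a_{BB}}{\beta\,t^3k\,a_{BF}^2}.\tag{7}$$

The effective interaction changes sign at $s_*$, so the Mott insulator ends there at the latest.

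*(iii) The Mott window closes.* The lower and upper roots of Eq. (3) merge when $e^{2(\sqrt{s_*}-\sqrt{s_0})}=4e\sqrt{s_*}$. By Eq. (7), this fixes a critical $|a_{BF}|\propto\sqrt{a_{BB}\ell}$. Beyond it, the lobe is absent at all depths for which the interactions remain weak. Clusters of many bosons can end the Mott phase somewhat earlier, which we bound in section V.A.

As an illustration, take $m_F=m_B$, $t=1/2$, $d=532$ nm, $a_{BB}=5\,a_0$ and $n=1$, so that $s_0\approx26$. The closed forms give a shift of $-0.1\,E_B$ at $a_t\approx-21\,a_0$ and a sign change near $-42\,a_0$. At $-100\,a_0$ the shift is about $+2\,E_B$, and the window closes near $|a_{BF}|=130\,a_0$. Throughout this range $|\nu|<0.1$.

For the parameters of Ref. [9], the linear term of Eq. (5) amounts to $1.2\,E_B$ per $100\,a_0$. This is consistent with the 3–4 $E_B$ found there at $-300\,a_0$. However, $|\nu|\approx0.3$ at that point, and it is larger still at $a_t$. For ⁸⁷Rb–⁴⁰K we therefore claim only the initial slope.

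## II. Bond-charge tunneling

To first order in $g_{BF}$, the fermions act as the static potential $g_{BF}\rho_F$. They add

$$2X=-g_{BF}\int w(\mathbf r)\,w(\mathbf r-d\mathbf e_x)\,\rho_F(\mathbf r)\,d^3r\tag{8}$$

to the tunneling [8,9]. This integral is governed by the tails of the Wannier functions, so a Gaussian approximation is not adequate [8]. We obtain the tails from the Schrödinger equation instead. Below, $\zeta$ denotes any quantity bounded by $e^{-c\sqrt s}$ with some $c>0$.

The transverse integrals cancel in the ratio $X/W$. With one-dimensional Wannier functions $w_j(x)$ and fermion density $\rho(x)$,

$$\frac{2X}{W}=-\frac{\int w_0w_1\rho\,dx}{\int w_0^2\rho\,dx}.$$

Up to exponentially smaller amplitudes, $hw_j=\epsilon w_j-J(w_{j-1}+w_{j+1})$. We form the Wronskian of $w_0$ and $w_1$ and integrate once. For $q=w_1/w_0$ in the cell $|x|<d/2$, this gives

$$\frac{\hbar^2}{2m_B}\,w_0^2\,q'=J\Big[\int_{-\infty}^{x}w_0^2\,dx'+O(\zeta)\Big].\tag{9}$$

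Let $p_0\propto w_0^2$ and $p\propto w_0^2\rho$ be normalized on this cell. Let $T_0(x)$ and $T(x)$ be their integrals from $x$ to $d/2$.

The product $w_0w_1$ is symmetric about $d/2$, and the region $x<-d/2$ contributes only at relative order $\zeta$. Hence $2X/W=-2\int pq$, while orthogonality of $w_0$ and $w_1$ gives $\int p_0q=0$. An integration by parts yields

$$\frac{2X}{W}=-2\int(p-p_0)\,q\,dx=2\int(T_0-T)\,q'\,dx.$$

We insert Eq. (9) and use that $T_0-T$ is odd. The result is $2X/J=\Lambda\nu$ with

$$\Lambda=\frac4{\ell^2}\int_0^{d/2}\frac{(T_0-T)(1-2T_0)}{w_0^2}\,dx.\tag{10}$$

To evaluate Eq. (10), we split the integral at $x=Y\ell$ with $1\ll Y\ll s^{1/4}$.

Under the barrier $T$ is negligible, and $w_0$ decays at the local rate $k\sqrt s\,\sin kx$. Therefore $T_0/w_0^2\simeq1/(2k\sqrt s\sin kx)$, and this region contributes

$$\int_{Y\ell}^{d/2}\frac{2k\,dx}{\sin kx}\simeq\ln(4\sqrt s)-2\ln Y.\tag{11}$$

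Inside the well we set $y=x/\ell$. There $T_0=\frac12\operatorname{erfc}y$ and $T=\frac12\operatorname{erfc}(y/\sqrt{1-t})$, so the contribution is

$$2\sqrt\pi\int_0^Y e^{y^2}\operatorname{erf}y\,\Big[\operatorname{erfc}y-\operatorname{erfc}\frac{y}{\sqrt{1-t}}\Big]dy.$$

Integrating the series $\sqrt\pi\,e^{y^2}\operatorname{erf}y=\sum_{j\ge0}2^{j+1}y^{2j+1}/(2j+1)!!$ term by term gives

$$2\sqrt\pi\int_0^\infty e^{y^2}\operatorname{erf}y\,\operatorname{erfc}\frac y{\sqrt\tau}\,dy=\sum_{j\ge1}\frac{\tau^j}{j}=-\ln(1-\tau).\tag{12}$$

With $\tau=1-t$, the second term in the well contributes $\ln t$.

For the first term we let $\tau\to1$. The part $y>Y$ of Eq. (12) then approaches

$$\int_Y^\infty\frac2y\,e^{-(1-\tau)y^2}dy\simeq-\gamma-\ln[(1-\tau)Y^2].$$

The part $y<Y$ must therefore equal $2\ln Y+\gamma$. Adding Eq. (11), the cutoff $Y$ cancels and we find $\Lambda=\ln(4e^\gamma t\sqrt s)+o(1)$.

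## III. Higher-band processes

### A. Elimination of the higher bands

We apply second-order degenerate perturbation theory to the states in which all bosons occupy the lowest band and the fermions fill theirs. The widths of these two bands are of order $\zeta$ relative to the gaps. We can thus use the reduced resolvents $G_\sigma=Q_\sigma(h_\sigma-\epsilon_\sigma)^{-1}Q_\sigma$, where $Q_\sigma$ projects on the higher bands and $\epsilon_\sigma$ is the center of the lowest band.

On a site with $n$ bosons there are four kinds of intermediate states.

1. *One boson is excited.* Its source function is $\sqrt n\,[(n-1)g_{BB}w^2+g_{BF}\rho_F]\,w$. The fermion-dependent energy consists of a term linear in $n$ and the cross term $-2n(n-1)g_{BB}g_{BF}\chi_B$.
2. *The fermion is excited.* The source is $n\,g_{BF}w^2w_F$, and the energy is $-n^2g_{BF}^2\chi_F$.
3. *A boson and the fermion are excited.* The energy is linear in $n$.
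4. *Two bosons are excited.* The energy does not depend on the fermions.

The two response coefficients are

$$\chi_B=\langle w^3|G_B|\rho_Fw\rangle,\qquad \chi_F=\langle w^2w_F|G_F|w^2w_F\rangle>0.\tag{13}$$

Only processes 3 and 4 are ultraviolet divergent. Their divergences are removed by the two-body pseudopotentials [11]. Process 3 and all other terms linear in $n$ merely shift the chemical potential. The fermion-induced change of the interaction is therefore finite and independent of any cutoff:

$$\delta U=-4g_{BB}g_{BF}\chi_B-2g_{BF}^2\chi_F.\tag{14}$$

For $s_F=s$ we have $w_F=w$ and $G_F=(m_F/m_B)G_B$. Equation (14) then becomes

$$\delta U=-2\chi_Bg_{BF}\Big(2g_{BB}+\frac{m_F}{m_B}g_{BF}\Big).$$

Without any harmonic approximation, this vanishes at $a_{BF}=-4a_{BB}m_B/(m_B+m_F)$. For ⁸⁷Rb–⁴⁰K the zero lies near $-280\,a_0$. The calculation of Ref. [9] thus ends about where the induced attraction begins to outweigh self-trapping.

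### B. Summation over all bands

In a deep lattice, Eq. (13) is the static response of a harmonic oscillator. Consider an oscillator of length $l$ and frequency $\Omega$ in two potentials $v_i\propto e^{-b_ir^2/l^2}$.

In the ground state, each coordinate is a Gaussian process in imaginary time, with covariance $\frac12l^2e^{-\Omega\tau}$. A Gaussian integral gives

$$\frac{\langle v_1(\tau)v_2(0)\rangle}{\langle v_1\rangle\langle v_2\rangle}=\big(1-t_1t_2e^{-2\Omega\tau}\big)^{-3/2},\qquad t_i=\frac{b_i}{1+b_i}.$$

The time integral of the connected part is the sum over all excited levels:

$$\sum_{a\ne0}\frac{\langle0|v_1|a\rangle\langle a|v_2|0\rangle}{E_a-E_0}=\frac{\langle v_1\rangle\langle v_2\rangle}{\hbar\Omega}\,S(t_1t_2),\qquad S(y)=\int_0^y\frac{(1-z)^{-3/2}-1}{2z}\,dz.$$

Differentiation confirms that this integral equals Eq. (4).

For $\chi_B$, the boson sees the densities $w^2$ and $\rho_F$, so $t_1=1/2$ and $t_2=t$. For $\chi_F$, the fermion sees $w^2$ twice, so $t_1=t_2=1-t$. Up to relative corrections $O(s^{-1/2})$,

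$$\delta U=-4S(t/2)\,\frac{UW}{\hbar\omega}-2S\big((1-t)^2\big)\,\frac{W^2}{\hbar\omega_F}.\tag{15}$$

This is $\delta U/U=-\alpha\nu-\beta\nu^2/u$.

As a check, the purely bosonic part of process 1 yields the three-body interaction $-6S(1/4)\,U^2/\hbar\omega=-1.344\,U^2/\hbar\omega$. This is the known value [11].

## IV. Superfluid to Mott-insulator transition

We now estimate what has been left out. Near the transition, $u$ is of order $J/\hbar\omega$, so both $u$ and $\nu$ are of order $\zeta$. Up to logarithms, the retained corrections have size $\hbar\omega(\nu^2+u|\nu|)$. The omitted fermion-dependent terms are of three types.

- First-order tunneling beyond nearest neighbors is of order $|\nu|J^2/\hbar\omega$, up to powers of $s$.
- Second-order terms that connect different sites contain either an overlap of different Wannier functions or a propagator between wells at an energy far below the barrier. Each such factor is $O(\zeta)$. This covers the orbital dressing of the tunneling, pair tunneling and fermion-mediated interactions between sites.
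- Terms of third and higher order contain a further factor $u$ or $\nu$. The three-body parameter enters only logarithmically, from fourth order on, as it does for pure bosons [13].

All of these are bounded by $\zeta\,\hbar\omega(\nu^2+u|\nu|)$.

The Bose-Hubbard model at filling $n$ has its transition at a fixed ratio $K_n$ of interaction to tunneling. For example, $K_1=29.34$ [14]. We make one standard many-body assumption: a weak local perturbation moves this critical point in proportion to its strength.

Purely bosonic corrections, such as the bosonic bond charge, multiply $K_n$ by $1+O(\zeta)$. This factor is present with and without fermions. It changes only by $O(\zeta)$ times the relative change of the parameters. Equating the two critical conditions, $K_n$ drops out and we obtain Eq. (2), with relative error

$$O\big(\zeta\,(|\nu|+\nu^2/u)\big).$$

This estimate holds as long as $R$ is not smaller than a power of $1/s$.

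For deep lattices, $U\simeq\sqrt{8/\pi}\,ka_{BB}s^{3/4}E_B$ and $J\simeq(4/\sqrt\pi)s^{3/4}e^{-2\sqrt s}E_B$ [15]. Hence $U/J\simeq ka_{BB}\,e^{2\sqrt s}/\sqrt2$. Together with Eqs. (10) and (15), this turns Eq. (2) into Eq. (3).

Expanding Eq. (3) for $R\approx1$ gives Eq. (5). The minimum lies at $\nu=-\Gamma u/2\beta$, which is Eq. (6). There $\nu^2/u=O(u\Gamma^2)$, so the extremum and the sign change lie well inside the range of validity.

The upper critical depth arises from the different scaling of the two interactions. The direct repulsion grows as $U\propto s^{3/4}$, whereas the induced attraction grows as $W^2/\omega_F\propto s$. Their ratio gives Eq. (7). At $s_*$ the coupling $|\nu|$ is of order $a_{BB}/|a_{BF}|$, so the expansion still applies.

For $s\ge(1+\delta)s_*$, with any fixed $\delta>0$, the effective interaction is negative and much larger than the tunneling. Replacing filling $n$ by equal numbers of sites with $n\pm1$ bosons then lowers the energy by $|U+\delta U|/2$ per site. The Mott state is no longer the ground state.

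Finally, let $s_*$ be the exact zero of $U+\delta U$ and put $z=\sqrt{s_*}-\sqrt s\ll\sqrt{s_*}$. Then $R\simeq z/(2\sqrt{s_*})$, and Eq. (3) becomes

$$2z\,e^{-2z}=4\sqrt{s_*}\;e^{-2(\sqrt{s_*}-\sqrt{s_0})}.\tag{16}$$

The left side has the maximum $1/e$. There are two roots or none, and they merge under the condition stated in (iii). Since $s_0$ increases with $n$, the higher lobes close first.

## V. Large occupations and strong coupling

### A. Stability against clusters

So far the occupations were bounded as the couplings tend to zero. A site with $n\sim1/|\nu|$ bosons deforms its fermion strongly, and such clusters could pre-empt the instability at $s_*$.

For these occupations the bosons remain in the orbital $w$, since their total deformation energy is only $O(\nu)\hbar\omega$. To this accuracy the on-site energy is

$$E_n-E_0=\tfrac12Un^2+\hbar\omega_F\,e(\lambda),\qquad \lambda=nW/\hbar\omega_F.$$

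Here $e(\lambda)$ is the ground-state energy of $-\frac12\Delta+\frac12r^2-\frac32+\lambda v$. Lengths are in units of $\ell_F$, and $v=t^{-3/2}e^{-br^2}$ with $b=(1-t)/t$.

Let $f(r)$ solve $\frac12\Delta f-rf'=v-1$. One integration gives

$$f'(r)=\frac1{r^2}\int_0^{br^2}\sqrt{r^2+p}\;e^{-p}\,dp.$$

The positive function $e^{-r^2/2+\lambda f}$ has the local energy $\lambda-\frac12\lambda^2f'^2$. The ground-state energy is at least the infimum of any such local energy [16]. Hence, for every $\lambda$,

$$e(\lambda)\ge\lambda-\tfrac12M\lambda^2,\qquad M=\max_r f'^2.\tag{17}$$

Clusters therefore cost an energy growing as $n^2$ whenever $U>MW^2/\hbar\omega_F$. Equivalently, they are excluded for $\beta\nu^2/u<2S((1-t)^2)/M$.

For $t=1/2$, the Cauchy-Schwarz inequality with $x=r^2$ gives

$$f'^2\le x^{-2}(1-e^{-x})\big[1+x-(1+2x)e^{-x}\big]<0.58.$$

Clusters are thus excluded for $\beta\nu^2/u<0.77$, and the reversal (i) is unaffected. In full equilibrium the Mott phase ends between $0.35\,s_*$ and $s_*$. The critical $|a_{BF}|$ in (iii) is lowered by at most about 12%.

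### B. Induced attraction to all orders

The negative term in Eq. (14) is not an artifact of second order. Consider one well with bounded potentials $v_{BB}$ and $v_{BF}$ of arbitrary strength, as in the on-site problem of Ref. [9]. Let $\Psi_n>0$ be the ground state of $n$ bosons and one fermion.

We denote the coordinates of the fermion and of $n-1$ bosons by $Z$. Define

$$\xi(\mathbf x,Z)=\frac{\Psi_n(\mathbf x,Z)}{\Psi_{n-1}(Z)},\qquad \Phi=\Psi_{n-1}(Z)\,\xi(\mathbf x,Z)\,\xi(\mathbf x',Z).$$

The product rule gives

$$H_{n+1}\Phi=\big[2E_n-E_{n-1}+v_{BB}(\mathbf x-\mathbf x')\big]\Phi-\Psi_{n-1}\sum_{j\in Z}\frac{\hbar^2}{m_j}\nabla_j\xi(\mathbf x,Z)\cdot\nabla_j\xi(\mathbf x',Z).$$

The function $\Phi$ need not be symmetrized, because the bosonic ground state is also the absolute ground state. With $N(Z)=\int\xi^2d^3x$ we have $\int\xi\nabla_j\xi\,d^3x=\frac12\nabla_jN$. Whenever $\Phi$ has finite norm and energy, the variational principle yields

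$$E_{n+1}-2E_n+E_{n-1}\le\big\langle v_{BB}(\mathbf x-\mathbf x')\big\rangle_\Phi-\sum_{j\in Z}\frac{\hbar^2}{4m_j}\big\langle|\nabla_j\ln N|^2\big\rangle_\Phi.\tag{18}$$

The left side is the Mott gap at zero tunneling. At any coupling, the lobe is absent if the second term exceeds the first.

Equation (18) also checks our coefficient. At weak coupling and $n=1$ we have $N\simeq1+2\lambda f$, so the second term equals $\langle f'^2\rangle W^2/\hbar\omega_F$. Averaging the local energy of section V.A and comparing with section III.B gives $\langle f'^2\rangle=2S((1-t)^2)$. This reproduces the last term of Eq. (15).

## VI. Conclusions

We have obtained the critical lattice depth of bosons in a fermionic band insulator in closed form, for general masses, depth ratios and fillings. The bond charge and the self-trapping of the bosons are linear in $a_{BF}$ and favor the insulator for attractive fermions. The polarization of the fermion is quadratic, favors the superfluid and grows faster with the lattice depth. The shift to shallower lattices found in Refs. [8,9] therefore reverses, and the Mott insulator is confined to a window of depths that eventually closes.

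Equation (3) is a controlled weak-coupling expansion. It assumes a filled fermion band and a smooth response of the Bose-Hubbard critical point. It does not replace numerical work for ⁸⁷Rb–⁴⁰K at strong attraction, and we have not determined the phase beyond the upper critical depth. Mixtures with a small, tunable $a_{BB}$ are best suited to test it, since the reversal then occurs at small $|\nu|$.
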